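\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\fb}{\mf{b}}
\newcommand{\fk}{\mf{k}}
\newcommand{\fl}{\mf{l}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{Twisting functors and Fernando--Kac subalgebras\\ of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

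\begin{document}
\maketitle

\begin{abstract}
The Fernando--Kac subalgebra of a module over a complex semisimple Lie algebra $\g$
consists of the elements of $\g$ acting locally finitely. We determine all subalgebras
which arise in this way from simple modules. A subalgebra $\fl$ occurs if and only if it
is algebraic and contains every element of $\g$ that acts by a scalar on the
$[\fl,\fl]$-invariants of each simple finite-dimensional $\g$-module. This extends a
theorem of Penkov and Serganova on subalgebras containing a Cartan subalgebra. Every
subalgebra that occurs is realized by a holonomic module, obtained from twisting functors
on the basic affine space through the Beilinson--Bernstein correspondence. We also make the
criterion explicit for all solvable subalgebras, and for reductive subalgebras when the
Weyl group contains $-1$.
\end{abstract}

\tableofcontents

\section*{Introduction}
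\addcontentsline{toc}{section}{Introduction}

The study of \emph{generalized Harish-Chandra modules} over a complex semisimple Lie
algebra $\g$ was begun by Penkov, Serganova and Zuckerman in \cite{PS}, \cite{PSZ},
\cite{PZ1}; see \cite{PZ2} for a survey. It sorts simple $\g$-modules $M$ according to the
set $\g[M]$ of elements of $\g$ which act locally finitely on $M$. By results of Fernando
\cite{Fer} and Kac \cite{Kac} this set is a subalgebra. Highest weight modules, weight
modules, Whittaker modules and Harish-Chandra modules are those for which $\g[M]$ contains
a subalgebra of a prescribed kind.

A subalgebra of the form $\g[M]$ with $M$ simple is called a \emph{Fernando--Kac
subalgebra}. A basic problem of the theory is to describe all of them. Penkov and Serganova
\cite{PS} proved that every subalgebra containing a Cartan subalgebra is a Fernando--Kac
subalgebra. Later work has concentrated on subalgebras of \emph{finite type}, for which $M$
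is also required to have finite $\g[M]$-multiplicities. Their reductive parts were
determined in \cite{PSZ}, as were the reductive subalgebras of finite type in
$\mf{gl}(n)$. Root subalgebras of finite type were treated by Milev \cite{Mil}. To our
knowledge, no criterion was available for a general subalgebra to be a Fernando--Kac
subalgebra.

In this paper we give such a criterion. For a subalgebra $\fl$ of $\g$ put $\fk=[\fl,\fl]$
and
\[
 \fk^\flat=\{x\in\g;\ \text{$x$ acts by a scalar on $V^{\fk}$ for every simple
 finite-dimensional $\g$-module $V$}\}.
\]
We prove that $\fl$ is a Fernando--Kac subalgebra if and only if it is algebraic and
contains $\fk^\flat$ (Theorem \ref{thm:main}). More precisely, let $\bar\fl$ be the
algebraic hull of $\fl$. A simple module which is locally finite over $\fl$ is
automatically locally finite over $\bar\fl+\fk^\flat$, and for a suitable holonomic simple
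module no other element acts locally finitely. The subalgebra $\fk^\flat$ can be computed
by linear algebra (Proposition \ref{prop:flat}). Table \ref{tab} lists some consequences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
algebraic subalgebra $\fl$ & is a Fernando--Kac subalgebra\\ \hline
self-normalizing, abelian, or unipotent & always\\
reductive, with $-1$ in the Weyl group of $\g$ & always\\
contained in a Borel subalgebra $\fb$ & iff $\rad\mf p\subset\fl$ for each parabolic
 $\mf p\supset\fb$\\[-1mm]
 & whose nilradical lies in $[\fl,\fl]$\\
$\mf{sl}(p)\oplus\mf{sl}(q)\subset\mf{sl}(p+q)$ & iff $p=q$
\end{tabular}
\caption{Special cases of the criterion}\label{tab}
\end{table}

The construction of the modules resembles a construction of Futorny and K\v{r}i\v{z}ka
\cite{FK}, which builds on the localizations of Deodhar \cite{Deo} and Mathieu \cite{Mat}.
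They apply the twisting functor of an arbitrary, not necessarily simple, root to a Verma
module. This changes the set of locally finite elements. They then transfer the twisting to
a Weyl algebra and identify the result with $\delta$-functions along an orbit of a root
subgroup in the flag variety. We work with an arbitrary connected
subgroup $L$ and a suitably chosen family of $L$-orbits. We twist by the
equations of this family, by complex powers of its $L$-eigenfunctions, and by one
exponential.

Two other sources should be credited. Localization was already used in \cite{PS} to
construct modules with a given $\g[M]$. The quotient $\fk^\flat/\fk$ is the Lie algebra of
Knop's group of central automorphisms of the homogeneous space attached to $(\g,\fk)$
\cite{Kn2}, and his work \cite{Kn1} on invariant differential operators suggested that it
should act locally finitely. Our proofs do not use his theorems. We do not solve the
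separate problem of describing the subalgebras of finite type, and our modules are not
claimed to have finite multiplicities.

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts we need on
twisting functors, the basic affine space and Fernando--Kac subalgebras. In Section
\ref{sec:flat} we study $\fk^\flat$ and prove that the criterion is necessary (Theorem
\ref{thm:necessary}). In Section \ref{sec:twist} we construct simple modules by twisting
and compute their Fernando--Kac subalgebras. The classification and its special cases are
given in Section \ref{sec:class}.


\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$ and varieties carry the Zariski topology. We fix a semisimple Lie
algebra $\g$ and the simply connected group $G$ with Lie algebra $\g$. Subgroups are
closed, and their Lie algebras are denoted by the corresponding gothic letters. A
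subalgebra is \emph{algebraic} if it is the Lie algebra of a subgroup of $G$. Standard
structure theory of algebraic groups is used as in \cite{Bor}.

\subsection{Twisting functors}

Let $t$ be a locally $\ad$-nilpotent regular element of a $\C$-algebra $R$, and let
$R_{(t)}$ be the Ore localization at its powers. As in \cite[Section 1.1]{FK} we have the
\emph{twisting functor} and the twisting automorphisms of $R_{(t)}$,
\[
 T_t(M)=(R_{(t)}/R)\otimes_R M,\qquad \theta_t^\nu(r)=t^\nu r\,t^{-\nu}\quad(\nu\in\C).
\]
We use them when $R$ is the algebra of differential operators on a smooth irreducible
affine variety $\Omega$ and $t$ is a nonzero function. Then $\theta_t^{-\nu}$ fixes
functions and sends a vector field $\partial$ to $\partial+\nu\,\partial(t)/t$. Similarly,
conjugation by $e^{-u}$ for a function $u$ sends $\partial$ to $\partial+\partial(u)$.

Suppose that $t_1,\dots,t_c$ cut out a smooth subvariety $Z$ of $\Omega$ and have
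independent differentials along it. Then
\begin{equation}\label{eq:delta}
 T_{t_1}\cdots T_{t_c}(\C[\Omega])
\end{equation}
is the module of $\delta$-functions along $Z$, that is, the direct image of $\mc O_Z$. Let
$\phi_1,\dots,\phi_m$ be invertible functions. Twisting \eqref{eq:delta} by all
$\theta_{\phi_j}^{-\nu_j}$ and by conjugation by $e^{-u}$ gives the direct image of the
connection $(\mc O_Z,d+\omega)$, where
\begin{equation}\label{eq:omega}
 \omega=du+\sum_{j=1}^m\nu_j\,\frac{d\phi_j}{\phi_j}.
\end{equation}

This construction globalizes. Let $X$ be a smooth variety and $Z\subset X$ an irreducible
closed subvariety, and let $\omega$ be given by \eqref{eq:omega} with
$\phi_j\in\C(Z)^\times$ and $u\in\C(Z)$. Let $Z^\circ$ be the set of smooth points of $Z$
at which $u$ and all $\phi_j^{\pm1}$ are regular. The twisted modules above glue to a
$\mc D$-module on the complement of $Z\setminus Z^\circ$ in $X$. Denote its sheaf-theoretic
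direct image to $X$ by $\mc T(Z,\omega)$. The following is standard, see \cite[Sections
1.6, 3.2, 3.4]{HTT} and \cite[Section 1.8]{BB3}.

\begin{proposition}\label{prop:dmod}
The $\mc D_X$-module $\mc T(Z,\omega)$ is holonomic and has a unique simple submodule
$\mc N(Z,\omega)$, whose support is $Z$.
\begin{enumerate}
\item[i)] If $\mc N(Z,\omega)\simeq\mc N(Z',\omega')$, then $Z=Z'$ and
$\omega'-\omega=df/f$ for some $f\in\C(Z)^\times$.
\item[ii)] Let a connected group $J$ act on $X$ and preserve $Z^\circ$ and $\omega$. Then
$\mc N(Z,\omega)$ is weakly $J$-equivariant. The action of $a\in\mf j$ through $\mc D_X$ is
the derivative of the equivariant structure plus the constant $\omega(a)$.
\end{enumerate}
\end{proposition}

\subsection{The basic affine space}

Let $B=HN$ be a Borel subgroup of $G$, with maximal torus $H$ and unipotent radical $N$. We
write $W$ for the Weyl group, $\Delta^+$ for the positive roots, $h_\alpha$ for the coroots
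and $\rho$ for the Weyl vector. From now on
\[
 X=G/N,\qquad \mc B=G/B,
\]
and $\pi\colon X\to\mc B$ is the projection. A point $p$ of $X$ or $\mc B$ determines a
Borel subalgebra $\fb_p$ with nilradical $\n_p$. The group $G\times H$ acts on functions by
$((g,h)\phi)(p)=\phi(g^{-1}ph)$. We identify $a\in\g\oplus\h$ with the corresponding vector
field and denote its value at $p$ by $a_p$.

The ring $\C[X]$ is factorial, its units are the nonzero constants, and its field of
fractions is $\C(X)$. Its $H$-weight spaces $\C[X]_\mu$, with $\mu$ dominant integral, are
exactly the simple finite-dimensional $\g$-modules.

We identify $T^*_pX$ with $\n_p^\perp\subset\g^*$ by $\xi(a)=\langle\xi,a_p\rangle$ for
$a\in\g$. We define $\kappa(p,\xi)\in\h^*$ by $\kappa(p,\xi)(h)=\langle\xi,h_p\rangle$ for
$h\in\h$. If $p=gN$, then $-\kappa(p,\xi)$ is the restriction of $\Ad^*(g^{-1})\xi$ to
$\h$. By the Chevalley restriction theorem, for each $\sigma\in\h$ there is therefore a
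\emph{homogeneous} polynomial $P_\sigma$ of degree $|W|$ on $\C\times\g^*$ such that
\begin{equation}\label{eq:P}
 P_\sigma(t,\xi)=\prod_{w\in W}\bigl(t-(w\kappa(p,\xi))(\sigma)\bigr)
 \qquad\text{for all $p\in X$ and $\xi\in\n_p^\perp$.}
\end{equation}

For $\lambda\in\h^*$ let $\mc D_\lambda$ be the quotient of $(\pi_*\mc D_X)^H$ by the
relations $h=\lambda(h)$, $h\in\h$. Consider the weakly $H$-equivariant $\mc D_X$-modules
on which the action of $\h$ through $\mc D_X$ is the derivative of the equivariant
structure plus $\lambda$. The functor $\mc N\mapsto(\pi_*\mc N)^H$ is an equivalence from
these to the $\mc D_\lambda$-modules \cite[Section 2.5]{BB3}. We need two theorems of
Beilinson and Bernstein, from \cite{BB1} and \cite[Theorem 1]{BB2} respectively.

\begin{theorem}\label{thm:BB}\leavevmode
\begin{enumerate}
\item[i)] Suppose that $(\lambda+\rho)(h_\alpha)\notin\{0,-1,-2,\dots\}$ for all
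$\alpha\in\Delta^+$. Then $\Gamma(\mc B,\cdot\,)$ is an equivalence from quasi-coherent
$\mc D_\lambda$-modules to $\g$-modules with the corresponding central character.
\item[ii)] If $Q$ is a nonzero finitely generated $\g$-module with a central character,
then $Q/\n_zQ\neq0$ for all $z$ in a dense open subset of $\mc B$.
\end{enumerate}
\end{theorem}

We call a $\g$-module \emph{holonomic} if it is the space of global sections of a holonomic
$\mc D_\lambda$-module with $\lambda$ as in (i). We also use Rosenlicht's theorems
\cite{Ros}, see \cite[Section 2]{PV}. Part (ii) below is his cross-section theorem for the
torus $J/J_1$ acting on the rational quotient by $J_1$.

\begin{theorem}\label{thm:Ros}
Let a connected linear algebraic group $J$ act on an irreducible variety $Z$.
\begin{enumerate}
\item[i)] The transcendence degree of $\C(Z)^J$ is the codimension of a general orbit. At a
general point, the tangent space to the orbit is the common kernel of the differentials of
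a finite set of generators of $\C(Z)^J$.
\item[ii)] If $J_1$ is a connected normal subgroup and $J/J_1$ is a torus, then the field
$\C(Z)^{J_1}$ is generated by $J$-eigenfunctions.
\end{enumerate}
\end{theorem}

\subsection{Fernando--Kac subalgebras}

\begin{definition}
For a $\g$-module $M$ set
$\g[M]=\{x\in\g;\ \dim\C[x]v<\infty\text{ for all }v\in M\}$. A subalgebra of $\g$ is a
\emph{Fernando--Kac subalgebra} if it equals $\g[M]$ for some simple $\g$-module $M$.
\end{definition}

The set $\g[M]$ is a subalgebra, and each vector of $M$ lies in a finite-dimensional
$\g[M]$-submodule \cite{Fer}, \cite{Kac}. For $x\in\g$ the $x$-finite vectors form a
$\g$-submodule. So if $M$ is simple, one nonzero $x$-finite vector suffices to give
$x\in\g[M]$. Endomorphisms of a simple $\g$-module are scalars \cite[2.6.5]{Dix}, and in
particular a simple module has a central character.

Let $\fl$ be any subalgebra. Its algebraic hull $\bar\fl$ satisfies
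$[\bar\fl,\bar\fl]=[\fl,\fl]$, and this subalgebra is algebraic \cite[7.9]{Bor}. The
radical of $[\fl,\fl]$ is $[\fl,\rad\fl]$. It acts nilpotently on every finite-dimensional
$\fl$-module, and by zero on the simple ones. Hence the connected group with Lie algebra
$[\fl,\fl]$ has a unipotent radical and no nontrivial characters.

For $g\in G$ we denote by $M^g$ the twist of $M$ by $\Ad(g)$. The next lemma is known for
subalgebras of finite type \cite{PSZ}. We prove it in general.

\begin{lemma}\label{lem:alg}
Let $M$ be a simple $\g$-module. Then $\g[M]$ is algebraic, and $M^g\simeq M$ for all $g$
in the connected subgroup with Lie algebra $\g[M]$.
\end{lemma}

\begin{proof}
Put $\fl=\g[M]$ and let $L$ be the connected group with Lie algebra $\bar\fl$. Choose a
simple finite-dimensional $\fl$-submodule $E$ of $M$. By Lie's theorem $E$ is the tensor
product of a character and a module $E_0$ over $\fl/\rad\fl=\bar\fl/\rad\bar\fl$. The
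module $E_0$ integrates to a connected finite cover $\widetilde L$ of $L$.

Using the adjoint action on the first factor, $U(\g)\otimes E_0$ is a rational
$\widetilde L$-module. The kernel of the action map $U(\g)\otimes E_0\to M$ is stable under
$\fl$, since this map is $\fl$-linear up to a character. The stabilizer of the kernel is
closed, so it is all of $\widetilde L$. We obtain a rational representation $\tau$ of
$\widetilde L$ on $M$ with $\tau(g)(av)=(\Ad(g)a)\,\tau(g)v$ for $a\in\g$. Thus
$M^g\simeq M$ for $g\in L$. For $x\in\bar\fl$ the operator $x-d\tau(x)$ commutes with $\g$,
so it is a scalar. Hence $x$ acts locally finitely, and $\bar\fl=\fl$.
\end{proof}


\section{The subalgebras $\fk^\flat$}\label{sec:flat}

\subsection{Definition and basic properties}

\begin{definition}
Let $K$ be a connected subgroup of $G$. Consider the elements of $G$ which preserve every
$K$-stable line in every simple finite-dimensional $\g$-module. We denote by $K^\flat$ the
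identity component of this group and by $\fk^\flat$ its Lie algebra.
\end{definition}

Thus $x\in\fk^\flat$ if and only if each $K$-eigenvector in each $\C[X]_\mu$ is an
eigenvector of $x$. Clearly $K\subset K'$ implies $K^\flat\subset K'^\flat$. If $K$ has no
nontrivial characters, then $x\in\fk^\flat$ means that $x$ acts by a scalar on each
$\C[X]_\mu^K$, as in the Introduction.

\begin{proposition}\label{prop:flat}
The group $K$ is normal in $K^\flat$, and $K^\flat/K$ is a torus. If $K$ has no nontrivial
characters, then moreover:
\begin{enumerate}
\item[i)] an element of $\g$ which annihilates all the spaces $\C[X]_\mu^K$ lies in $\fk$;
\item[ii)] with $\mc B_K$ the open set of points of $\mc B$ whose $K$-orbit has maximal
dimension, we have
\[
 \fk^\flat=\{x\in\g;\ [x,\fk]\subset\fk\}\cap\bigcap_{z\in\mc B_K}(\fk+\fb_z).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Chevalley's theorem $K$ is the stabilizer of a line $\C v$ in a finite-dimensional
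$G$-module. Decompose this module into simple summands, and let $v_1,\dots,v_s$ be the
nonzero components of $v$. They are $K$-eigenvectors, so $K^\flat$ acts on them by
characters $\chi_1,\dots,\chi_s$. Then $K$ is the common kernel of the
$\chi_i\chi_j^{-1}$, which gives the first assertion.

Assume now that $K$ has no nontrivial characters. Then the $v_i$ are $K$-invariant, and (i)
follows.

Write an element of $\C(\mc B)^K$ as a quotient of coprime elements of $\C[X]$. Numerator
and denominator are eigenvectors of the connected group $K\times H$ with the same weight,
so they lie in one space $\C[X]_\mu^K$. Hence $\fk^\flat$ annihilates $\C(\mc B)^K$.

Conversely, let $x$ normalize $\fk$ and annihilate $\C(\mc B)^K$. Then $x$ preserves
$\C[X]^K_\mu$, and $x\phi/\phi$ is the same function for all nonzero $\phi$ in this space.
Taking for $\phi$ an eigenvector of $x$, we see that this function is constant. So
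$x\in\fk^\flat$.

Finally, by Theorem \ref{thm:Ros} (i), $x$ annihilates $\C(\mc B)^K$ if and only if
$x\in\fk+\fb_z$ for general $z$. The spaces $\fk+\fb_z$ form a vector bundle over
$\mc B_K$, so this is equivalent to the same condition on all of $\mc B_K$.
\end{proof}

Let $L$ be a connected subgroup of $G$ and $K=[L,L]$. The commutative group $L/K$ is the
product of a torus and a vector group. We denote by $L_1$ the preimage of the vector group
and set
\begin{equation}\label{eq:a}
 \mf a=\fl_1/\fk.
\end{equation}
Then $L_1$ is connected and has no nontrivial characters, and $L/L_1$ is a torus. The group
$L^\flat$ normalizes $L$, $L_1$ and $K$. It acts on $\mf a$ through the torus $L^\flat/L$.

\begin{lemma}\label{lem:trivial}
Let $L'$ be a connected group with $L\subset L'\subset L^\flat$ which acts trivially on
$\mf a$. Then $\fl'\subset\fl+\fk^\flat$.
\end{lemma}

\begin{proof}
Let $T'$ be a maximal torus of $L'$. Since $L$ is normal in $L'$ with quotient a torus, we
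have $\fl'=\fl+\mf t'$, and $T=(T'\cap L)^\circ$ is a maximal torus of $L$. In particular
$L=TL_1$. The groups $T'$ and $L_1/K$ act on $\C[X]^K$, and these actions commute by
assumption.

For a character $\beta$ of $T$ let $R_{\mu,\beta}$ be the $\beta$-weight space of
$\C[X]_\mu^K$. Each nonzero $T'$-weight space in $R_{\mu,\beta}$ contains a nonzero vector
fixed by the unipotent group $L_1/K$. Suppose that there were two such weight spaces. The
sum of two such vectors, one from each, would be an $L$-eigenvector in $\C[X]_\mu$ which is
not a $T'$-eigenvector. This contradicts $T'\subset L^\flat$.

So $x\in\mf t'$ acts on each nonzero $R_{\mu,\beta}$ by a scalar $s(\mu,\beta)$. As
$\C[X]^K$ is a domain, the pairs with $R_{\mu,\beta}\ne0$ form a monoid on which $s$ is
additive. Hence $s(\mu,\beta)=\mu(\sigma)+\beta(y)$ for some $\sigma\in\h$ and
$y\in\mf t$. Then $x-y$ acts on $\C[X]_\mu^K$ by the scalar $\mu(\sigma)$, and so
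$x-y\in\fk^\flat$.
\end{proof}

\subsection{Local finiteness of $[\fl,\fl]^\flat$}

\begin{theorem}\label{thm:necessary}
Let $M$ be a simple $\g$-module and let $\fl$ be a subalgebra of $\g[M]$. Then
$[\fl,\fl]^\flat\subset\g[M]$.
\end{theorem}

\begin{proof}
Write $\fk=[\fl,\fl]=\mf s\oplus\mf r$, where $\mf s$ is semisimple and $\mf r$ is the
radical. By Proposition \ref{prop:flat} the unipotent radical of $K^\flat$ has Lie algebra
$\mf r$. Taking a Levi subgroup whose Lie algebra contains $\mf s$, we get
$\fk^\flat=\fk\oplus\mf c$, where $\mf c$ is the Lie algebra of a torus centralizing
$\mf s$. It suffices to prove $x\in\g[M]$ when $x\neq0$ is the derivative of a cocharacter
of this torus.

Let $K'$ be the connected group with Lie algebra $\fk'=\fk\oplus\C x$. Let $\epsilon$ be
the character of $\fk'$ with $\epsilon(\fk)=0$ and $\epsilon(x)=1$. Choose a simple
finite-dimensional $\fl$-submodule $E$ of $M$. Then $\mf rE=0$, so for $c\in\C$ we can
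extend $E$ to a $\fk'$-module $E_c$ on which $x$ acts by $c$. Let $\chi$ be the central
character of $M$, put $U_\chi=U(\g)/U(\g)\ker\chi$, and set
\[
 Q=U_\chi\otimes_{U(\fk)}E,\qquad Q_c=U_\chi\otimes_{U(\fk')}E_c.
\]
Since $[x,\fk]\subset\mf r$, the formula $\hat x(a\otimes v)=ax\otimes v$ defines an
endomorphism of the $\g$-module $Q$. We have $Q_c=Q/(\hat x-c)Q$.

We claim that $Q_c=0$ for all $c$ outside a countable set. Suppose that $Q_c\ne0$. By
Theorem \ref{thm:BB} (ii) there is $z\in\mc B_K$ with $Q_c/\n_zQ_c\neq0$. The algebra
$\fb_z/\n_z\simeq\h$ acts on this space, and the center of $U(\g)$ acts on it through the
Harish-Chandra homomorphism. So the space contains an $\h$-eigenvector whose weight $\mu$
belongs to a finite set depending only on $\chi$.

By Proposition \ref{prop:flat} (ii) we have $x\in\fk+\fb_z$. Hence the stabilizer of $z$ in
$K'$ maps onto the one-dimensional torus $K'/K$. It therefore has a cocharacter whose
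derivative $y$ satisfies $\epsilon(y)\in\Q\setminus\{0\}$. The eigenvalues of $\ad y$ on
$U(\g)$ are integers. The image of $y$ in $\fk'/\rad\fk'\simeq\mf s$ has rational
eigenvalues on $E$. It follows that $y$ acts locally finitely on $Q_c$, with eigenvalues in
$c\,\epsilon(y)+\Q$. One of these eigenvalues is the value of $\mu$ on the image of $y$ in
$\h$, and this image lies in the coroot lattice. Thus $c$ lies in the $\Q$-span of $1$ and
the numbers $\mu(h_\alpha)$. This proves the claim.

Filter $Q$ by the subspaces $U_n(\g)\C[\hat x](1\otimes E)$, where $U_n(\g)$ is the
standard filtration. The associated graded module is finitely generated over
$S(\g)\otimes\C[\hat x]$. By generic freeness \cite[Theorem 14.4]{Eis} there is a nonzero
$f\in\C[\hat x]$ such that $Q[f^{-1}]$ is free over $\C[\hat x][f^{-1}]$. By the claim
there is $c$ with $f(c)\neq0$ and $Q_c=0$. Hence $Q[f^{-1}]=0$.

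For $0\ne v\in E$ we conclude that $f(x)^n\otimes v=0$ in $Q$ for some $n$. Applying the
natural map $Q\to M$ gives $f(x)^nv=0$. So $M$ has a nonzero $x$-finite vector, and
$x\in\g[M]$.
\end{proof}


\section{Twisting functors and simple modules}\label{sec:twist}

\subsection{The modules $M(Z,\phi,u)$}

\begin{definition}
A \emph{twisting datum} $(Z,\phi,u)$ consists of an irreducible closed $H$-stable
subvariety $Z\subset X$, a finite family $\phi=(\phi_1,\dots,\phi_m)$ of nonzero
$H$-eigenfunctions in $\C(Z)$, and a function $u\in\C(Z)^H$. An element $g\in G$
\emph{preserves} the datum if
\[
 gZ=Z,\qquad g\phi_j\in\C^\times\phi_j\ \text{ for all $j$},\qquad gu\in u+\C.
\]
\end{definition}

Given a twisting datum, fix $\nu_1,\dots,\nu_m\in\C$ such that $1,\nu_1,\dots,\nu_m$ are
linearly independent over $\Q$. Define $\omega$ by \eqref{eq:omega}. This form is
$H$-invariant, and $\omega(h)=\lambda(h)$ for $h\in\h$, where $\lambda=\sum_j\nu_j\mu_j$
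and $\mu_j$ is the weight of $\phi_j$. By Proposition \ref{prop:dmod} (ii), the sheaf
$\mc M=(\pi_*\mc N(Z,\omega))^H$ is a simple holonomic $\mc D_\lambda$-module. We set
\[
 M(Z,\phi,u)=\Gamma(\mc B,\mc M).
\]

\begin{theorem}\label{thm:module}
The $\g$-module $M=M(Z,\phi,u)$ is simple and holonomic. A connected subgroup $L$ of $G$
preserves $(Z,\phi,u)$ if and only if $\fl\subset\g[M]$.
\end{theorem}

\begin{proof}
For $\alpha\in\Delta^+$ the number $\lambda(h_\alpha)$ is either zero or not rational.
Hence Theorem \ref{thm:BB} (i) applies, and $M$ is simple and holonomic.

If $L$ preserves the datum, then $L\times H$ preserves $Z^\circ$ and $\omega$. By
Proposition \ref{prop:dmod} (ii), $M$ is then a rational $L$-module, and the derivative of
this action differs from the given action of $\fl$ by a character. So $\fl\subset\g[M]$.

Conversely, let $\fl\subset\g[M]$ and $g\in L$. Then $M^g\simeq M$ by Lemma \ref{lem:alg}.
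The equivalences used to define $M$ commute with translation by $g$, so $\mc N(Z,\omega)$
is isomorphic to its translate. Proposition \ref{prop:dmod} (i) gives $gZ=Z$ and
\[
 d(gu-u)+\sum_j\nu_j\,\frac{df_j}{f_j}=\frac{df}{f},\qquad f_j=g\phi_j/\phi_j,
\]
for some $f\in\C(Z)^\times$.

Take residues along any prime divisor of a smooth projective model of $Z$. Exact forms have
residue zero, so $\sum_j\nu_j\ord f_j=\ord f$. By the choice of the $\nu_j$ all these
orders vanish. Therefore $f$ and the $f_j$ are constant, and then so is $gu-u$.
\end{proof}

\subsection{Twisting data attached to a subgroup}

Let $L$ be a connected subgroup of $G$, and keep the notation $K$, $L_1$, $\mf a$ of
\eqref{eq:a}. Fix $\psi\in\mf a^*$. We regard $\psi$ as the differential of a homomorphism
from $L$ to the additive group, trivial on $K$ and on all tori. This homomorphism is also
denoted by $\psi$. The affine space
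\[
 Y=\{\xi\in\g^*;\ \xi|_{\fl_1}=\psi|_{\fl_1}\}
\]
is $L$-stable and parallel to $\fl_1^\perp$.

\begin{lemma}\label{lem:Z}
There are an irreducible closed $(L\times H)$-stable subvariety $Z\subset X$ and a function
$u\in\C(Z)^H$ with the following properties.
\begin{enumerate}
\item[i)] For each dense open subset $Z'\subset Z$, the union of the sets
$Y\cap\n_p^\perp$ with $p\in Z'$ is dense in $Y$.
\item[ii)] We have $gu=u+\psi(g)$ for $g\in L$. In particular $yu=\psi(y)$ for $y\in\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\g^*$ vanishes on some $\n_p$. So the variety
$\{(p,\xi)\in T^*X;\ \xi\in Y\}$ maps onto $Y$. Choose an irreducible component dominating
$Y$, and let $Z$ be the closure of its image in $X$. The component is stable under the
connected group $L\times H$, hence so is $Z$. Property (i) is clear.

For general $p\in Z$ the set $Y\cap\n_p^\perp$ is nonempty, so $\psi$ vanishes on
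$\fl_1\cap\n_p=\fl\cap\n_p$. The algebra $\fl\cap\fb_p$ is the sum of $\fl\cap\n_p$ and the
Lie algebra of a torus. Therefore $\psi(\fl\cap\fb_p)=0$.

Let $L\times H$ act on $Z\times\C$, with $g\in L$ translating the coordinate $t$ on $\C$ by
$\psi(g)$ and $H$ fixing $t$. The stabilizer of $p$ in $\fl\oplus\h$ projects to
$\fl\cap\fb_p$. By the previous paragraph, general orbits in $Z\times\C$ and in $Z$ thus
have the same dimension. By Theorem \ref{thm:Ros} (i), there is an invariant in
$\C(Z)(t)$ which does not lie in $\C(Z)$.

Write it as an element of $\C(Z)$ times a quotient of two coprime monic polynomials in $t$.
By uniqueness both polynomials are invariant. One of them has the form
$t^n+bt^{n-1}+\cdots$ with $n\geq1$, and then $t+b/n$ is invariant. On functions we have
$gt=t-\psi(g)$ for $g\in L$. So $u=b/n$ satisfies (ii) and is $H$-invariant.
\end{proof}

The weights of the nonzero $(L\times H)$-eigenfunctions in $\C(Z)$ form a subgroup $\Xi$ of
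the character lattice of the torus $L/L_1\times H$. Let $\phi$ be the finite family
consisting of
\begin{enumerate}
\item[a)] eigenfunctions whose weights generate $\Xi$;
\item[b)] the functions $q$ and $q+1$, where $q$ runs through a finite set of nonconstant
generators of the field $\C(Z)^{L\times H}$.
\end{enumerate}
Then $(Z,\phi,u)$ is a twisting datum preserved by $L$.

\begin{proposition}\label{prop:bound}
For this datum the module $M=M(Z,\phi,u)$ satisfies
\[
 \fl\subset\g[M]\subset\fl^\flat\qquad\text{and}\qquad\psi([\g[M],\fl_1])=0.
\]
\end{proposition}

\begin{proof}
The first inclusion follows from Theorem \ref{thm:module}. Let $x\in\g[M]$. By Lemma
\ref{lem:alg} and Theorem \ref{thm:module}, the vector field $x$ is tangent to $Z$, and
\[
 x\phi_j\in\C\phi_j\ \text{ for all $j$},\qquad xu\in\C.
\]
For $q$ as in (b), the function $xq$ is a scalar multiple of both $q$ and $q+1$, so it is
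zero. Thus $x$ annihilates $\C(Z)^{L\times H}$.

Every eigenfunction of $L\times H$ is an invariant times a Laurent monomial in the
$\phi_j$. So $x$ acts on it by a scalar which depends only on its weight, and additively.
Extend this homomorphism $\Xi\to\C$ to the whole character lattice. We find $y\in\fl$ and
$\sigma\in\h$ such that the vector field
\[
 v=x-y-\sigma
\]
annihilates all eigenfunctions. By Theorem \ref{thm:Ros} (ii) it annihilates
$\C(Z)^{L_1}$. Moreover, $vu$ is a constant $c$.

By Theorem \ref{thm:Ros} (i), for general $p\in Z$ there is $a\in\fl_1$, depending on $p$,
with $v_p=a_p$. Applying both sides to $u$ gives $\psi(a)=c$. Hence every
$\xi\in Y\cap\n_p^\perp$ satisfies
\[
 \xi(x-y)-\kappa(p,\xi)(\sigma)=\langle\xi,v_p\rangle=\xi(a)=c.
\]
By \eqref{eq:P} and Lemma \ref{lem:Z} (i) we get $P_\sigma(\xi(x-y)-c,\xi)=0$ for all
$\xi\in Y$. Substitute $\xi=\xi_0+s\eta$ with $\xi_0\in Y$ and $\eta\in\fl_1^\perp$, and
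take the coefficient of $s^{|W|}$. Since $P_\sigma$ is homogeneous, this gives
\begin{equation}\label{eq:top}
 P_\sigma(\eta(x-y),\eta)=0\qquad\text{for all $\eta\in\fl_1^\perp$.}
\end{equation}

Now let $f\in\C[X]_\mu$ be an $L$-eigenvector. It is $L_1$-invariant. At any point $p\in X$
with $f(p)\neq0$, the covector $\eta=(df/f)_p$ therefore lies in $\fl_1^\perp$, and
$\kappa(p,\eta)=\mu$. By \eqref{eq:P} and \eqref{eq:top}, the function $((x-y)f)/f$ takes
its values in the finite set $\{(w\mu)(\sigma);\ w\in W\}$. So it is constant. As $f$ is an
eigenvector of $y$, it is an eigenvector of $x$. This proves $x\in\fl^\flat$.

In particular $x$ normalizes $\fl_1$. For $a\in\fl_1$ both $au$ and $xu$ are constant,
whence $\psi([x,a])=[x,a]u=0$.
\end{proof}


\section{Classification of Fernando--Kac subalgebras}\label{sec:class}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $\fl$ be a subalgebra of a complex semisimple Lie algebra $\g$, and let $\bar\fl$ be
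its algebraic hull.
\begin{enumerate}
\item[i)] If $M$ is a simple $\g$-module with $\fl\subset\g[M]$, then
$\bar\fl+[\fl,\fl]^\flat\subset\g[M]$.
\item[ii)] There is a simple holonomic $\g$-module $M$ with
$\g[M]=\bar\fl+[\fl,\fl]^\flat$.
\item[iii)] The subalgebra $\fl$ is a Fernando--Kac subalgebra if and only if it is
algebraic and contains $[\fl,\fl]^\flat$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:alg} together with Theorem \ref{thm:necessary}.

For (ii) we may assume that $\fl=\bar\fl$, since this does not change $\fk=[\fl,\fl]$. Let
$L$ be the corresponding connected group. Choose $\psi\in\mf a^*$ with a nonzero component
in every nonzero weight space of the torus $L^\flat/L$. Let $M$ be the module of
Proposition \ref{prop:bound}, and let $L'$ be the connected group with Lie algebra $\g[M]$.

Then $L\subset L'\subset L^\flat$, and $L'$ fixes $\psi$. By the choice of $\psi$, the
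group $L'$ acts trivially on $\mf a$. Lemma \ref{lem:trivial} gives
$\g[M]\subset\fl+\fk^\flat$, and the opposite inclusion is (i).

Part (iii) follows from (i) and (ii).
\end{proof}

\begin{remark}
The center of a reductive Lie algebra acts by scalars on every simple module. So the
Fernando--Kac subalgebras of a reductive Lie algebra are the sums of its center with those
of its derived algebra, and Theorem \ref{thm:main} describes them as well.
\end{remark}

\subsection{Special classes of subalgebras}

\begin{corollary}\label{cor:general}\leavevmode
\begin{enumerate}
\item[i)] An intersection of Fernando--Kac subalgebras is a Fernando--Kac subalgebra.
\item[ii)] Every self-normalizing subalgebra of $\g$ is a Fernando--Kac subalgebra.
\item[iii)] If $-1\in W$, then the Lie algebra of every reductive subgroup of $G$ is a
Fernando--Kac subalgebra.
\end{enumerate}
\end{corollary}

\begin{proof}
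i) Intersections of algebraic subalgebras are algebraic, and the map
$\fl\mapsto[\fl,\fl]^\flat$ preserves inclusions.

ii) A normalizer is algebraic. Moreover $[\fl,\fl]^\flat\subset\fl^\flat$, and $\fl^\flat$
normalizes $\fl$ by Proposition \ref{prop:flat}.

iii) Here $\fk=[\fl,\fl]$ is semisimple. Every simple finite-dimensional $\g$-module $V$
has a nondegenerate invariant bilinear form, and its restriction to $V^\fk$ is
nondegenerate. An element of $\fk^\flat$ acts on $V^\fk$ by a scalar which is skew for this
form, hence by zero. So $\fk^\flat=\fk$ by Proposition \ref{prop:flat} (i).
\end{proof}

A subalgebra containing a Cartan subalgebra is self-normalizing. Thus (ii) includes the
theorem of Penkov and Serganova \cite{PS}. Part (iii) covers the types $A_1$, $B_n$, $C_n$,
$D_{2n}$, $E_7$, $E_8$, $F_4$ and $G_2$. Next we treat all solvable subalgebras. Each of
them is conjugate to a subalgebra of $\fb$.

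\begin{theorem}\label{thm:solvable}
Let $\fl\subset\fb$ be an algebraic subalgebra and $\fk=[\fl,\fl]$. Let $\mf p$ be the
smallest parabolic subalgebra containing $\fb$ whose nilradical lies in $\fk$. Then
$\fk^\flat=\fk+\rad\mf p$. Consequently, $\fl$ is a Fernando--Kac subalgebra if and only if
it contains $\rad\mf p$.
\end{theorem}

\begin{proof}
The subalgebra $\mf p$ exists, because the nilradical of an intersection of parabolic
subalgebras containing $\fb$ is the sum of their nilradicals. Let $\mf u$ be the nilradical
of $\mf p$. For a simple finite-dimensional $\g$-module $V$, the space $V^{\mf u}$ is a
simple $\mf p$-module containing $V^\fk$. So $\rad\mf p\subset\fk^\flat$.

Conversely, $K\subset N$, so $K^\flat$ preserves all highest weight lines and lies in $B$.
By Proposition \ref{prop:flat} we have $\fk^\flat=\fk+\mf t$ for a torus $T\subset B$.
Conjugation by $B$ does not change $\mf p$, so we may assume $T\subset H$.

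Let $x\in\mf t$ and let $\fb^-\supset\h$ be the opposite Borel subalgebra. The group $K$
acts freely on the big cell, which consists of the $\Ad(n)\fb^-$ with $n\in N$. So this
cell lies in $\mc B_K$, and Proposition \ref{prop:flat} (ii) gives
\[
 x-\Ad(n)x\in\n\cap(\fk+\Ad(n)\fb^-)=\fk\qquad\text{for all $n\in N$.}
\]
Hence $[x,\n]\subset\fk$.

The algebra $\fb$ is the sum of $[x,\n]$ and the centralizer of $x$ in $\fb$, and the
latter preserves $[x,\n]$. So the subalgebra generated by $[x,\n]$ is an ideal of $\fb$
contained in $\fk$. If $\alpha$ is a simple root with $\alpha(x)\neq0$, this ideal contains
$\g_\alpha$. It then contains the nilradical of the maximal parabolic subalgebra attached
to $\alpha$, and so $\g_\alpha\subset\mf u$. Therefore $x$ is annihilated by all simple
roots of the Levi factor of $\mf p$, which means that $x\in\rad\mf p$. The last assertion
follows from Theorem \ref{thm:main}.
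\end{proof}

If $\fl$ is abelian or contained in $\n$, then $\fk$ contains no simple root space, so
$\mf p=\g$. Hence all abelian algebraic subalgebras and all unipotent subalgebras are
Fernando--Kac subalgebras. For $\fl=\n$ an example is given by Kostant's Whittaker modules
\cite{Kos}. Our last example shows that the hypothesis of Corollary \ref{cor:general} (iii)
cannot be dropped.

\begin{proposition}
Let $p,q\geq1$. The block diagonal subalgebra $\fk=\mf{sl}(p)\oplus\mf{sl}(q)$ of
$\mf{sl}(p+q)$ is a Fernando--Kac subalgebra if and only if $p=q$.
\end{proposition}

\begin{proof}
We may assume that $p\geq q$ and $p\geq2$, since the zero subalgebra is abelian. Then
$\fk=[\fk,\fk]$. Its normalizer is $\fk\oplus\C x$, where $x$ is a nonzero traceless matrix
which is scalar on both blocks. So we must decide whether $x\in\fk^\flat$.

Let $p>q$, and identify $\g^*$ with $\g$ by the trace form. An element
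$\xi\in(\fk+\fb_z)^\perp$ is a nilpotent matrix whose diagonal blocks are scalars $a$ and
$b$ with $pa+qb=0$. Its lower left block has a nonzero kernel, so $a$ is an eigenvalue of
$\xi$. Hence $a=b=0$, and $\xi$ is orthogonal to $x$. Thus $x\in\fk+\fb_z$ for all $z$, and
$x\in\fk^\flat$ by Proposition \ref{prop:flat} (ii).

Let $p=q$. An element of $G$ interchanging the two blocks normalizes $\fk$ and sends $x$ to
$-x$. If $x$ acted by a scalar on each $V^\fk$, all these scalars would therefore be zero.
This contradicts Proposition \ref{prop:flat} (i).
\end{proof}


\begin{thebibliography}{99}

\bibitem{BB1} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\g$-modules},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 15--18.

\bibitem{BB2} A.~Beilinson and J.~Bernstein, \emph{A generalization of Casselman's
submodule theorem}, Representation theory of reductive groups (Park City, 1982), Progr.
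Math., vol.~40, Birkh\"auser, 1983, pp.~35--52.

\bibitem{BB3} A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, Adv.
Soviet Math., vol.~16, Part 1, Amer. Math. Soc., 1993, pp.~1--50.

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math.,
vol.~126, Springer, 1991.

\bibitem{Deo} V.~Deodhar, \emph{On a construction of representations and a problem of
Enright}, Invent. Math. \textbf{57} (1980), 101--118.

\bibitem{Dix} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math., vol.~11, Amer.
Math. Soc., 1996.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Grad. Texts in Math., vol.~150, Springer, 1995.

\bibitem{Fer} S.~Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces.
I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{FK} V.~Futorny and L.~K\v{r}i\v{z}ka, \emph{Twisting functors and
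Gelfand--Tsetlin modules over semisimple Lie algebras}, arXiv preprint (2019).

\bibitem{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves,
and representation theory}, Progr. Math., vol.~236, Birkh\"auser, 2008.

\bibitem{Kac} V.~Kac, \emph{Constructing groups associated to infinite-dimensional Lie
algebras}, Infinite-dimensional groups with applications, MSRI Publ., vol.~4, Springer,
1985, pp.~167--216.

\bibitem{Kn1} F.~Knop, \emph{A Harish-Chandra homomorphism for reductive group actions},
Ann. of Math. (2) \textbf{140} (1994), 253--288.

\bibitem{Kn2} F.~Knop, \emph{Automorphisms, root systems, and compactifications of
homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem{Kos} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent.
Math. \textbf{48} (1978), 101--184.

\bibitem{Mat} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst.
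Fourier (Grenoble) \textbf{50} (2000), 537--592.

\bibitem{Mil} T.~Milev, \emph{Root Fernando--Kac subalgebras of finite type},
\texttt{arXiv:1009.5260} (2010).

\bibitem{PS} I.~Penkov and V.~Serganova, \emph{Generalized Harish-Chandra modules}, Mosc.
Math. J. \textbf{2} (2002), 753--767.

\bibitem{PSZ} I.~Penkov, V.~Serganova, and G.~Zuckerman, \emph{On the existence of
$(\g,\fk)$-modules of finite type}, Duke Math. J. \textbf{125} (2004), 329--349.

\bibitem{PZ1} I.~Penkov and G.~Zuckerman, \emph{Generalized Harish-Chandra modules: a new
direction in the structure theory of representations}, Acta Appl. Math. \textbf{81} (2004),
311--326.

\bibitem{PZ2} I.~Penkov and G.~Zuckerman, \emph{Algebraic methods in the theory of
generalized Harish-Chandra modules}, \texttt{arXiv:1310.8058} (2013).

\bibitem{PV} V.~Popov and E.~Vinberg, \emph{Invariant theory}, Algebraic geometry IV,
Encyclopaedia Math. Sci., vol.~55, Springer, 1994, pp.~123--278.

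\bibitem{Ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math.
\textbf{78} (1956), 401--443.

\end{thebibliography}

\end{document}
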